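\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Op}{\mathbb{O}}
\newcommand{\Cts}{\mathbb{C}}
\newcommand{\Mon}{\mathbb{M}}
\newcommand{\Inc}{\mathbb{M}_{\uparrow}}
\newcommand{\Dec}{\mathbb{M}_{\downarrow}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\down}{{\downarrow}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bigand}{{\textstyle\bigwedge}}
\newcommand{\bigor}{{\textstyle\bigvee}}
\DeclareMathOperator{\Pol}{Pol}
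\DeclareMathOperator{\Fat}{Fat}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Counting Borel Clones of Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Borel clone on $2=\{0,1\}$ is a class of Borel functions $2^n\to2$, $n\le\omega$, that contains the projections and is closed under composition.
Chen and Ziba sorted these clones by their finitary parts, which are the nodes of Post's lattice, and counted the Borel clones over finitely many of the nodes.
We count them over every node.
Over a node that is affine or contains a near-unanimity operation there are finitely many, and we complete their classification: the lower bounds of Chen and Ziba along the infinite chains of Post's lattice are exact.
Over each of the 16 other nodes there are $2^{2^{\aleph_0}}$ Borel clones, and the greatest one is not countably generated.
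\end{abstract}

\tableofcontents

\section{Introduction}

Two sets of logical connectives have the same expressive power exactly when they generate the same \textbf{clone}, i.e., the same class of Boolean functions under composition.
For connectives of finite arity, Post \cite{Post} found all the possibilities: the clones on $2$ form a countable lattice, and each is finitely generated.
Chen and Ziba \cite{CZ} posed the corresponding problem for countably infinitary logic, whose connectives are the Borel functions $2^n\to2$ for $1\le n\le\omega$.
Clones of such functions are called \textbf{Borel clones}.

In this paper we locate the exact boundary between the part of this problem that has a Post-style answer and the part that does not, and we finish the classification on the first side of the boundary.

\subsection{The fibers over Post's lattice}

A Borel clone $F$ \textbf{lies over} the finitary clone $F^{<\omega}$ formed by its functions of finite arity.
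The Borel clones lying over a node $G$ of Post's lattice make up the \textbf{fiber} over $G$.
To name the nodes we use the following Borel clones, with juxtaposition denoting intersection.
\begin{itemize}
\item $\Op$ consists of all Borel functions, and $\Mon,\DD,\Aff$ of the monotone, self-dual and affine ones.
\item $\TT_c$ consists of the $f$ with $f(c,c,\dotsc)=c$.
\item $\TT_{0,k}$, for $1\le k<\omega$, consists of the $f$ such that any $k$ strings in $f^{-1}(1)$ have nonzero meet.
Thus $\TT_{0,1}=\TT_0$. We put $\TT_{0,<\omega}:=\bigcap_k\TT_{0,k}$.
\item $\Lambda$ consists of the $f$ such that $f^{-1}(1)$ is empty or a (possibly improper) filter.
\end{itemize}
We say ``over $H$'' for ``over $H^{<\omega}$''.
Up to de~Morgan duality, which preserves the fibers' sizes and orderings, every node of Post's lattice occurs in the first theorem below.

\subsection{Main results}

\begin{theorem}[see Theorem~\ref{thm:classification} and Corollary~\ref{cor:large}]\label{thm:count}\leavevmode
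\begin{enumerate}
\item \textup{(Chen--Ziba \cite[\S4]{CZ})} There is one Borel clone over each subclone of $\Aff^{<\omega}$, and there are $2,4,2,3,3$ over $\Op,\Mon,\DD,\DD\TT_0,\DD\Mon$ respectively.
\item For every $1\le k<\omega$, over $\TT_{0,k}$, $\TT_{0,k}\TT_1$, $\Mon\TT_{0,k}$, $\Mon\TT_{0,k}\TT_1$ there lie exactly
\[
2^k+1,\qquad 2^k+k+2,\qquad 2^k+4,\qquad 2^k+k+6
\]
Borel clones respectively.
\item Over each of $\TT_{0,<\omega}$, $\TT_{0,<\omega}\TT_1$, $\Mon\TT_{0,<\omega}$, $\Mon\TT_{0,<\omega}\TT_1$, $\Lambda$, $\Lambda\TT_0$, $\Lambda\TT_1$, $\Lambda\TT_0\TT_1$ there lie exactly $2^{2^{\aleph_0}}$ Borel clones.
\end{enumerate}
Thus the fiber over $G$ is finite iff $G$ is affine or contains a near-unanimity operation, and otherwise it has the largest conceivable cardinality.
\end{theorem}

The numbers in (b) were obtained in \cite{CZ} as lower bounds, and shown there to be exact for $k=1$.
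For each $k\ge2$ the classification was left incomplete, with no upper bound.
In (c), the lower bounds in \cite{CZ} are $\aleph_0$ for the first four nodes and finite for the last four.

The count in (b) comes from an explicit description of the clones and of their ordering.
Write $\forall^m_2$ for the $m$-ary connective ``at most one input is false''.

\begin{theorem}[see Section~\ref{sec:finite}]\label{thm:intro-finite}\leavevmode
\begin{enumerate}
\item A Borel clone containing $\wedge$ and some $\forall^{k+1}_2$ is the intersection of one of the 15 Borel clones containing $\wedge,\vee,1$ with finitely many of the clones $\LL_{0,m,t}$ of Definition~\ref{def:L}.
\item $\Mon\TT_{0,k}\TT_1$ is generated by $\liminf$ and $\forall^{k+1}_2$.
Moreover, every analytic subset of $2^\omega$ in which any $k$ strings have nonzero meet is contained in a set built from the coordinates by these two connectives.
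\item Every Borel clone in a finite fiber is finitely generated and definable by relations of countable arity.
\end{enumerate}
\end{theorem}

Both properties in (c) fail in the remaining fibers.

\begin{theorem}[see Section~\ref{sec:large}]\label{thm:intro-large}
Let $G$ be one of the eight nodes in Theorem~\ref{thm:count}(c), or the dual of one.
\begin{enumerate}
\item The poset $(\mathcal P(\mathbb R),\subseteq)$ embeds into the fiber over $G$.
Over $\TT_{0,<\omega}$ and its three variants, this can be done with clones definable by relations of countable arity.
\item The greatest Borel clone over $G$ is not countably generated.
In particular, no countable set of Borel filters generates all Borel filters under composition.
\end{enumerate}
\end{theorem}

The proofs use three separate ideas.
For Theorem~\ref{thm:intro-finite} we run a capacitability argument on several sets at once; the number of sets, and the number of those at which the argument stalls, are the indices $m,t$.
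For Theorem~\ref{thm:intro-large}(a) we separate filters by versions of Fatou's inequality, each relative to a family of measures.
For Theorem~\ref{thm:intro-large}(b) we replace measure by Baire category and diagonalize using ordinal ranks.

\subsection{Related work and future directions}

Our starting point is \cite{CZ}, from which we take the results recalled in Section~\ref{sec:prelim}.
The role of near-unanimity is that of the Baker--Pixley theorem \cite{BP}, and Lemma~\ref{lem:cap} follows the pattern of Lusin's separation theorem and Choquet's capacitability theorem \cite[14.7, 30.13]{Kec}.

Domination of a monotone function by a composite of copies of another has been studied outside clone theory, beginning with work of Lee and van Oosten \cite{LvO} on the effective topos.
It is essentially the \emph{gamified Kat\v etov order} of Kihara and Ng \cite{KN1}, who exhibit an infinite ascending chain in it.
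A sequel \cite{KN2}, which we quote from memory, embeds $\mathcal P(\omega)/\mathrm{Fin}$ into that order; for the ordinary Kat\v etov order this was done in \cite{GM,Mro}.
We therefore claim no novelty for the existence of continuum many pairwise incomparable filters.
Theorem~\ref{thm:intro-large}(a) needs more: no member of the family may be generated by all of the others together, even with the constants.

Fatou's inequality for filters was studied by Solecki \cite{Sol}.
Our filters are dual to gradually fragmented ideals in the sense of \cite{HRZ}, and placing them on widely separated scales is a familiar device, as in \cite{LV}.
The rank bookkeeping in Section~\ref{sec:generation} is in the spirit of Steel's tagged trees \cite{Ste}.

We do not determine the isomorphism types of the 16 large fibers.
It would also be interesting to know whether, on every finite base set, only finitely many Borel clones contain a given near-unanimity operation.

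\section{Clones on $2$}\label{sec:prelim}

\subsection{Basic functions and clones}

Any nonempty countable set $I$ may serve as an arity, and strings in $2^I$ are identified with subsets of $I$.
Functions and clones are Borel throughout.
We write $\pi_i$ for the projections and $\ang F$ for the clone generated by $F$.
The connectives $\bigand,\bigor,\liminf$ and $\forall_2:=\forall^\omega_2$ have arity $\omega$.
We also use $x\not\to y:=x\wedge\neg y$ and $\lceil\bigor\rceil(\vec x):=x_0\wedge\bigvee_{i\ge1}x_i$.
By repeating variables, $\wedge,\bigand\in\ang{\liminf}$.

A clone preserves a finitary relation iff its finitary part does: in a counterexample, identify the variables that receive equal columns.
The clones named in the introduction are defined by finitary relations, so each is the greatest element of its fiber.
The finitary functions in $\TT_{0,<\omega}$ are those lying below a projection, and $\Lambda^{<\omega}$ is generated by $\wedge,0,1$.

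A clone is \textbf{countably closed} if it contains every Borel function that agrees, on each countable set of inputs, with some member.
This is equivalent to being the clone of all Borel functions preserving some set of relations of countable arity \cite[\S2.3]{CZ}.

\begin{definition}\label{def:L}
$\Cts$ is the clone of continuous functions, and $\LL_1$ is the clone of functions equal to $1$ near $\vec1$.
The clones $\Inc,\Dec$ consist of the monotone $f$ with $f^{-1}(1)$ open, respectively closed.

Order $\Delta:=\{(m,t)\mid 0\le t\le m<\omega\}$ coordinatewise.
A set $A\subseteq2^I$ is \textbf{$(m,t)$-intersecting} if any $m$ strings in $\overline A$, at most $t$ of them outside $A$, have nonzero meet.
(Repetitions are allowed, and for $m=0$ the condition always holds.)
Put
\[
\LL_{0,m,t}:=\{f\mid f^{-1}(1)\text{ is $(m,t)$-intersecting}\},\qquad
\LL_{0,D}:=\bigcap_{(m,t)\in D}\LL_{0,m,t}\quad\text{for }D\subseteq\Delta.
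\]
These classes decrease as $(m,t)$ increases, and $\LL_{0,m,0}=\TT_{0,m}$.

For $m\ge1$, let $\theta_{m,t}$ have $m$ blocks of variables, $t$ of them infinite and the others singletons.
It is true iff the false variables are finite in number and all lie in one block.
So $\theta_{m,0}=\forall^m_2$ and $\theta_{1,1}=\liminf$.
\end{definition}

\begin{proposition}[{\cite[\S4.4]{CZ}}]\label{prop:L}
Each $\LL_{0,m,t}$ is a countably closed clone.
We have $\theta_{m,t}\in\LL_{0,m',t'}$ iff $(m,t)\not\le(m',t')$.
The four numbers in Theorem~\ref{thm:count}(b) are lower bounds for the sizes of the respective fibers.
\end{proposition}

\subsection{The top cube and the downward-closure}

\begin{theorem}[{\cite[\S4.1]{CZ}}]\label{thm:top}
The clones containing $\wedge,\vee,1$ are the 15 in the following table.
Each is countably closed and lies over the first clone in its row.
Moreover $\Mon\TT_1=\ang{\bigand,\bigor,1}$.
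\[
\begin{array}{c|c|c|c}
\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\\hline
\Op&&&\Cts\\
\TT_1&\LL_1&&\Cts\TT_1\\
\Mon&&\Inc&\Dec,\ \Cts\Mon\\
\Mon\TT_1&\Mon\LL_1&\Inc\TT_1&\Dec\TT_1,\ \Dec\LL_1,\ \Cts\Mon\TT_1
\end{array}
\]
\end{theorem}

The division into columns will be used in Section~\ref{sec:classification}.
For a clone $F$, let $\down F$ be the class of Borel functions lying pointwise below a member of $F$.
If $F\subseteq\Mon$, then $\down F$ is clearly a clone.

\begin{proposition}[{\cite[\S3.4, \S4.2]{CZ}}]\label{prop:down}
For every clone $F\ni\wedge$, the class $\down F$ is a clone, and $F=\ang{F,1}\cap\down F$.
\end{proposition}

When $\vee\in\ang{F,1}$, the first term of this intersection is in the table.
Our task is to find the second.

\section{The $k$-ary intersection property}\label{sec:finite}

\subsection{Critical tuples}

\begin{definition}
Fix a nonempty family of sets, closed under subsets, and call its members \textbf{small}.
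A tuple of sets $(A_r)_{r<m}$, $m\ge1$, is \textbf{critical} if $\bigcup_rA_r$ is not small, while $\bigcup_{s\ne r}A_s$ is small for every $r$.

It is an \textbf{$(m,t)$-obstruction} if in addition, for $t$ of the indices $r$, the set $A_r$ is the union of an increasing sequence $(A_{r,q})_{q<\omega}$ such that every $A_{r,q}\cup\bigcup_{s\ne r}A_s$ is small.

For a clone $F$, a set $A\subseteq2^n$ is \textbf{$F$-small} if some $f\in F$ equals $1$ on $A$.
\end{definition}

\begin{lemma}\label{lem:obstruction}
Let $F\ni\wedge$ be a clone.
If the $F$-small subsets of some $2^n$ admit an $(m,t)$-obstruction, then $F\subseteq\LL_{0,m,t}$.
\end{lemma}

\begin{proof}
Let $(A_r)_{r<m}$ be an obstruction, with the $t$ special indices listed first.
Suppose $f:2^J\to2$ belongs to $F\setminus\LL_{0,m,t}$.
Then there are sequences $(\vec a_{r,q})_{q<\omega}$ in $f^{-1}(1)$, for $r<m$, which are constant for $r\ge t$ and converge to strings with meet $\vec0$.
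So for each $j\in J$ we can choose $r(j),q(j)$ such that
\[
a_{r(j),q}(j)=0\quad\text{for all }q\ge q(j).
\]
Choose $f_j\in F$ equal to $1$ on $\bigcup_{s\ne r(j)}A_s$ and also, if $r(j)<t$, on $A_{r(j),q(j)}$.

We claim that for each $\vec x\in\bigcup_rA_r$, the string $(f_j(\vec x))_{j\in J}$ lies above some $\vec a_{r,q}$.
Take $r$ with $\vec x\in A_r$.
If $r<t$, take $q$ with $\vec x\in A_{r,q}$; otherwise take $q=0$.
Suppose $a_{r,q}(j)=1$.
If $r(j)\ne r$, then $f_j(\vec x)=1$ directly.
If $r(j)=r$, then the $r$th sequence is not constant, so $r<t$; and $q<q(j)$, so $\vec x\in A_{r,q(j)}$ and again $f_j(\vec x)=1$.
This proves the claim.

Enumerate the strings $\vec a_{r,q}$.
For $\vec x\in2^n$, let $\vec g(\vec x)$ be the first one lying below $(f_j(\vec x))_j$, or $\vec0$ if there is none.
Each coordinate $g_j$ is Borel and $\le f_j$.
Since $\down F$ is a clone, $f\circ\vec g\in\down F$.
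By the claim, $f\circ\vec g$ equals $1$ on $\bigcup_rA_r$.
So this union is $F$-small, a contradiction.
\end{proof}

For $\sigma\in\omega^{<\omega}$, let $U_\sigma\subseteq\omega^\omega$ be the set of extensions of $\sigma$.

\begin{lemma}\label{lem:cap}
Let $1\le n\le\omega$, and fix a notion of smallness on $2^n$ such that every $\pi_i^{-1}(1)$ is small and there is no critical $(k+1)$-tuple.
If $A\subseteq2^n$ is analytic and not small, then for some $(m,t)$ there is an $(m,t)$-obstruction and $A$ is not $(m,t)$-intersecting.
\end{lemma}

\begin{proof}
As $A\ne\emptyset$, there is a continuous surjection $\phi:\omega^\omega\to A$.
Call $P\subseteq\omega^\omega$ small if $\phi(P)$ is.
The map $\phi$ carries critical tuples and obstructions in $\omega^\omega$ to ones in $2^n$.

The $1$-tuple $(\omega^\omega)$ is critical.
Merging two entries of a critical tuple leaves it critical, so no critical tuple is longer than $k$.
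Let $m$ be the greatest length of a critical tuple in $\omega^\omega$.
We use three facts about a critical tuple $(P_r)_{r<m}$.
\begin{enumerate}[label=(\roman*)]
\item Its entries are nonempty.
\item If its entries are shrunk and their union remains non-small, then it remains critical.
\item If $P_r$ is a union of finitely many sets, then replacing $P_r$ by a suitable one of them leaves the tuple critical.
\end{enumerate}
The first two are immediate.
For (iii), by induction it suffices to treat $P_r=P'\cup P''$.
If neither replacement works, then by (ii) both have small union.
But then putting both $P'$ and $P''$ in place of $P_r$ gives a critical $(m+1)$-tuple, contrary to the choice of $m$.

We now repeatedly shrink a critical $m$-tuple, while maintaining finite sequences $\sigma_r$, initially empty, with $P_r\subseteq U_{\sigma_r}$.
Say that $r$ is \textbf{stuck} if
\[
\Big(P_r\cap\bigcup_{i<q}U_{\sigma_r\cat i}\Big)\cup\bigcup_{s\ne r}P_s
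\quad\text{is small for every }q<\omega.
\]
At stage $\ell<\omega$, do the following for each $r<m$ in turn.
First, if $\ell<n$, use (iii) to shrink $P_r$ so that the $\ell$th bit is constant on $\phi(P_r)$.
Next, if $r$ is not stuck, use (ii) and (iii) to replace $P_r$ by some $P_r\cap U_{\sigma_r\cat i}$, and replace $\sigma_r$ by $\sigma_r\cat i$.

A stuck index stays stuck, because $\sigma_r$ no longer changes and the sets only shrink.
Let $t$ be the number of indices that eventually get stuck.
At any sufficiently late stage, the current tuple is an $(m,t)$-obstruction.

Let $\vec a_r\in2^n$ have as its $\ell$th bit the constant value fixed for $r$ at stage $\ell$.
By (i), $\vec a_r\in\overline A$.
If $r$ never gets stuck, then the $\sigma_r$ grow to a point of $\omega^\omega$, which $\phi$ maps to $\vec a_r$ by continuity; so $\vec a_r\in A$.
Finally, $\bigwedge_r\vec a_r=\vec0$.
Indeed, if all the $\vec a_r$ had $\ell$th bit $1$, then after stage $\ell$ the set $\bigcup_r\phi(P_r)$ would be contained in the small set $\pi_\ell^{-1}(1)$.
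So $A$ is not $(m,t)$-intersecting.
\end{proof}

For a clone $F$, put
\[
E(F):=\ang{F,1},\qquad D(F):=\{(m,t)\in\Delta\mid F\subseteq\LL_{0,m,t}\}.
\]
The set $D(F)$ is downward-closed in $\Delta$.

\begin{theorem}\label{thm:separation}
Let $F$ be a clone containing $\wedge$ and $\forall^{k+1}_2$ for some $1\le k<\omega$.
An analytic set $A\subseteq2^n$ is $F$-small iff it is $(m,t)$-intersecting for all $(m,t)\in D(F)$.
Consequently,
\[
\down F=\LL_{0,D(F)}\qquad\text{and}\qquad F=E(F)\cap\LL_{0,D(F)}.
\]
\end{theorem}

\begin{proof}
Being $(m,t)$-intersecting passes to subsets, which gives one direction.
For the other, note that $\forall^{k+1}_2\notin\LL_{0,k+1,0}$, so by Lemma~\ref{lem:obstruction} there is no critical $(k+1)$-tuple for $F$-smallness.
If $A$ is not $F$-small, then Lemma~\ref{lem:cap} gives $(m,t)$ such that $A$ is not $(m,t)$-intersecting and there is an $(m,t)$-obstruction.
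By Lemma~\ref{lem:obstruction}, $(m,t)\in D(F)$.

Taking $A=g^{-1}(1)$ for Borel $g$ gives the first equation.
The second follows by Proposition~\ref{prop:down}.
\end{proof}

Here $D(F)$ is finite since it omits $(k+1,0)$, and $\vee=\forall^{k+1}_2(-,-,1,\dotsc,1)\in E(F)$.
This proves Theorem~\ref{thm:intro-finite}(a).

\subsection{The finite fibers}\label{sec:classification}

It remains to see which pairs $(E(F),D(F))$ occur.
The following restrictions are from \cite[\S4.4]{CZ}; we include the short proof.

\begin{lemma}\label{lem:constraints}
We have $\LL_1\TT_{0,k}\subseteq\LL_{0,k-1,k-1}$ and $\Inc\TT_{0,k}\subseteq\LL_{0,k,k-1}$.
Both $\Dec\TT_{0,k}$ and $\Cts\TT_{0,k}$ are contained in $\LL_{0,k,k}$.
\end{lemma}

\begin{proof}
Let $f\in\TT_{0,k}$.
A finitely supported $\vec b\in f^{-1}(1)$ has nonzero meet with any $k-1$ strings in $\overline{f^{-1}(1)}$, since each of these agrees on the support of $\vec b$ with a string in $f^{-1}(1)$.
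If $f\in\LL_1$, such a $\vec b$ exists.
If $f\in\Inc$, one exists below every string in $f^{-1}(1)$.
In the last two cases $f^{-1}(1)$ is closed.
\end{proof}

\begin{definition}
A pair $(E,D)$ is \textbf{$k$-admissible} if $E$ is in the table of Theorem~\ref{thm:top}, the set $D\subseteq\Delta$ is downward-closed and contains $(k,0)$ but not $(k+1,0)$, and $D$ contains
\[
(k-1,k-1),\qquad(k,k-1),\qquad(k,k)
\]
if $E$ is in column II, III, IV respectively.
\end{definition}

\begin{theorem}\label{thm:classification}
Let $1\le k<\omega$ and $Q\in\{\Op,\TT_1,\Mon,\Mon\TT_1\}$.
The map $F\mapsto(E(F),D(F))$ is a bijection from the fiber over $Q\TT_{0,k}$ onto the set of $k$-admissible pairs with $E$ in the row of $Q$.
Its inverse is $(E,D)\mapsto E\cap\LL_{0,D}$.
The sizes of these fibers are as in Theorem~\ref{thm:count}(b).

For any two such clones, in the same fiber or not, $F\subseteq F'$ iff $E(F)\subseteq E(F')$ and $D(F)\supseteq D(F')$.
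\end{theorem}

\begin{proof}
Let $F$ lie over $Q\TT_{0,k}$.
Then $\wedge,\forall^{k+1}_2\in F\subseteq\TT_{0,k}$.
So $E(F)$ is in the table, and $D(F)$ contains $(k,0)$ but not $(k+1,0)$.
Since $1\in\Mon\TT_1$, the clone $E(F)$ is contained in $\Mon$, or in $\TT_1$, iff $F$ is; so it is in the row of $Q$.
By Lemma~\ref{lem:constraints} the pair is $k$-admissible.
Theorem~\ref{thm:separation} gives injectivity, the formula for the inverse, and the description of the ordering.

We count the admissible pairs.
For a set $D$ as in the definition, let $c_t$ be the number of $m$ with $(m,t)\in D$; these $m$ form an interval starting at $t$.
We have $c_0=k+1$, and downward-closure says that $c_t<c_{t-1}$ whenever $t\ge1$ and $c_t>0$.
So the nonzero values among $c_1,c_2,\dotsc$ form an arbitrary subset of $\{1,\dotsc,k\}$, which determines $D$.
Hence a clone in column I has $2^k$ partners $D$.

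In column II the only choice is the greatest $t\le k$ with $(k,t)\in D$, giving $k+1$ partners.
In column III the only choice is whether $(k,k)\in D$, giving $2$.
In column IV there is $1$.
The four rows therefore contribute
\[
2^k+1,\qquad2^k+(k+1)+1,\qquad2^k+2+2,\qquad2^k+(k+1)+2+3
\]
pairs.
These are the lower bounds of Proposition~\ref{prop:L}, so our injection is onto.
\end{proof}

We can also read off generators.
Part (b) below confirms, for finite $D$, the generating sets proposed in \cite[\S4.4]{CZ}.

\begin{corollary}\label{cor:generators}\leavevmode
\begin{enumerate}
\item $\Mon\TT_{0,k}\TT_1=\ang{\liminf,\forall^{k+1}_2}$ and $\TT_{0,k}=\ang{\liminf,\forall^{k+1}_2,\not\to}$ for $1\le k<\omega$.
\item If $D\subseteq\Delta$ is finite, downward-closed and contains $(1,0)$, and $\Theta:=\{\theta_{m,t}\mid(m,t)\notin D\}$, then
\[
\LL_{0,D}=\ang{\Theta,\bigand,\not\to},\qquad
\Mon\TT_1\LL_{0,D}=\ang{\Theta,\bigand,\lceil\bigor\rceil}.
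\]
\item Every clone in a finite fiber is finitely generated and countably closed.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) and (b), apply Theorem~\ref{thm:separation} to the generated clone $F$.
Functions below a projection belong to every $\LL_{0,m,t}$.
So by Proposition~\ref{prop:L}, $D(F)=\{(m,0)\mid m\le k\}$ in (a), and $D(F)=D$ in (b).
In all cases $\bigand,\bigor\in E(F)$; in (a) use $\bigor\vec x=\liminf_q(x_0\vee\dotsb\vee x_q)$.
Hence $E(F)=\Op$ when $\not\to$ is among the generators, and $E(F)=\Mon\TT_1$ otherwise.

For (c), start with finitely many generators of $F^{<\omega}$ and adjoin missing members of $F$ one at a time.
This stays within the fiber, so it terminates.
The finite fibers are those in Theorem~\ref{thm:count}(a),(b) and their duals, by Corollary~\ref{cor:large} below.
The clones in the former are defined by relations of countable arity in \cite[\S4]{CZ}, and those in the latter are intersections of countably closed clones by Theorem~\ref{thm:classification}.
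\end{proof}

Theorem~\ref{thm:separation} for $F=\ang{\liminf,\forall^{k+1}_2}$ also gives the statement about analytic sets in Theorem~\ref{thm:intro-finite}(b).

\section{Filters and the finite intersection property}\label{sec:large}

\subsection{Fatou's inequality}

\begin{definition}
A \textbf{gauge} on a Polish space $Y$ is a monotone map $\chi$ from the Borel subsets of $Y$ to $2$, with $\chi(\emptyset)=0$.
For $f:2^I\to2$ and Borel sets $\vec B=(B_i)_{i\in I}$ in $Y$, put
\[
f(\vec B):=\{y\in Y\mid f(\{i\mid y\in B_i\})=1\}.
\]
Let $\Pol(\chi)$ consist of the $f$ such that $\chi(f(\vec B))=0$ whenever all $\chi(B_i)=0$.
Let $\Fat(\chi)$ consist of the monotone $f$ such that
\[
\chi(f(\vec B))\le f\big((\chi(B_i))_{i\in I}\big)\quad\text{for all }\vec B.
\]
\end{definition}

Both classes are clones, the second because its members are monotone.
Directly from the definitions,
\begin{equation}\label{eq:fatou}
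\down\Pol(\chi)=\Pol(\chi),\qquad 0,1\in\Fat(\chi),\qquad\Fat(\chi)\cap\TT_0\subseteq\Pol(\chi).
\end{equation}
We use $\Pol$ over $\TT_{0,<\omega}$, where clones need not be monotone, and $\Fat$ over $\Lambda$, where they may contain $1$.

\subsection{An independent family of filters}

Define integers $a_n,N_n$ by
\[
a_0:=2,\qquad N_n:=4^{a_n}a_n^n,\qquad a_{n+1}:=a_nN_n,
\]
and regard $N_n$ as a set of that size.
Let $I_n:=\{(n,s)\mid s\subseteq N_n,\ |s|\le a_n^n\}$ and $I:=\bigcup_nI_n$.
For $w\subseteq N_n$, put $I_n(w):=\{(n,s)\in I_n\mid w\subseteq s\}$.

\begin{definition}
For infinite $S\subseteq\omega$ and $c<\omega$, let $K_{S,c}\subseteq2^I$ consist of those $z\subseteq I$ such that
\[
\text{for every $n\in S$ with $n\ge c$, there is $w\subseteq N_n$ with $|w|\le a_n^c$ and $I_n(w)\subseteq z$.}
\]
Let $f_S$ be the indicator function of $\bigcup_cK_{S,c}$, and $g_S$ that of $K_{S,0}$.
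\end{definition}

The sets $K_{S,c}$ are nonempty, closed and upward-closed, and they increase with $c$.
None contains $\emptyset$, since $I_n(w)\ne\emptyset$ when $|w|\le a_n^n$.
The meet of two members of $K_{S,c}$ lies in $K_{S,c+1}$, since $I_n(w)\cap I_n(w')=I_n(w\cup w')$ and $2a_n^c\le a_n^{c+1}$.
So $\bigcup_cK_{S,c}$ is a proper $F_\sigma$ filter, and
\[
g_S\le f_S,\qquad f_S\in\Lambda\TT_0\TT_1,\qquad g_S\in\Dec\TT_{0,<\omega}\TT_1.
\]

\begin{definition}
Let $Y:=\prod_nN_n$, with the product $\mu$ of the uniform probability measures.
For $i=(n,s)\in I$, let $A_i:=\{y\in Y\mid y_n\in s\}$, so that $\mu(A_i)\le4^{-a_n}$.

Let $\mathcal M_S$ be the set of Borel probability measures $\nu$ on $Y$ such that $\nu\le b\mu$ for some $b<\infty$, and $\nu(A_i)\le\frac12$ for all $n\in S$ and $i\in I_n$.
Define a gauge by
\[
\chi_S(B)=1\iff\nu(B)>\tfrac12\text{ for some }\nu\in\mathcal M_S.
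\]
\end{definition}

\begin{lemma}\label{lem:measure}
Let $S,S'\subseteq\omega$ be infinite.
\begin{enumerate}
\item Neither $g_S$ nor $f_S$ belongs to $\Pol(\chi_S)$ or to $\Fat(\chi_S)$.
\item $\liminf\in\Fat(\chi_S)$.
\item If $S\cap S'$ is finite, then $f_{S'}\in\Fat(\chi_S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B_i:=A_i$ for $i\in\bigcup_{n\in S}I_n$, and $B_i:=\emptyset$ otherwise.
All $\chi_S(B_i)$ vanish.
Taking $w=\{y_n\}$ shows that $g_S(\vec B)=f_S(\vec B)=Y$, and $\chi_S(Y)=1$ because $\mu\in\mathcal M_S$.

(b) If $\nu(\liminf_iB_i)>\frac12$, then $\nu(B_i)>\frac12$ for all large $i$.

(c) Given $\vec B$, put $P:=\{i\mid\chi_S(B_i)=0\}$ and $z(y):=\{i\mid y\in B_i\}$.
Suppose toward a contradiction that $f_{S'}(I\setminus P)=0$, while $\nu(f_{S'}(\vec B))>\frac12$ for some $\nu\in\mathcal M_S$, say with $\nu\le b\mu$.
For some $c$, the set $B:=z^{-1}(K_{S',c})$ has $\nu(B)>\frac12$.

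Choose $d>c$ so that $S\cap S'\subseteq\{0,\dotsc,d-1\}$ and $2^{a_d}\ge2b$.
Since $I\setminus P\notin K_{S',d}$, there is $m\in S'$ with $m\ge d$ such that
\begin{equation}\label{eq:positive}
P\cap I_m(w)\ne\emptyset\quad\text{whenever }w\subseteq N_m\text{ and }|w|\le a_m^d.
\end{equation}
Note that $m\notin S$.

Split $B$ according to the first $m$ coordinates, and let $C_e$, $e<p$, be the pieces of positive $\nu$-measure.
Here $p\le\prod_{n<m}N_n\le a_m$.
Each $y\in B$ has a witness $w\subseteq N_m$ with $|w|\le a_m^c$ and $I_m(w)\subseteq z(y)$, and there are at most $2^{N_m}$ possible witnesses.
So there is a Borel $C_e'\subseteq C_e$ with $\nu(C_e')\ge2^{-N_m}\nu(C_e)$, all of whose points share a witness $w_e$.
Move the mass of each $C_e$ onto $C'_e$:
\[
\nu':=\nu|_{Y\setminus B}+\sum_{e<p}\frac{\nu(C_e)}{\nu(C_e')}\,\nu|_{C_e'}.
\]
This is a probability measure with $\nu'\le2^{N_m}b\mu$, and it has the same marginal as $\nu$ on the first $m$ coordinates.

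Let $n\in S$ and $i\in I_n$.
If $n<m$, then $\nu'(A_i)=\nu(A_i)\le\frac12$.
Otherwise $n>m$, so $a_n\ge N_m$ and
\[
\nu'(A_i)\le2^{N_m}b\,4^{-a_n}\le b\,2^{-a_n}\le\tfrac12.
\]
Thus $\nu'\in\mathcal M_S$.

The set $w:=\bigcup_ew_e$ has size at most $a_m^{c+1}\le a_m^d$, so by \eqref{eq:positive} there is $i\in P\cap I_m(w)$.
This $i$ lies in every $I_m(w_e)$, so $B_i\supseteq\bigcup_eC_e'$.
Hence $\nu'(B_i)\ge\nu(B)>\frac12$, contradicting $i\in P$.
\end{proof}

Fix a family $\mathcal A$ of $2^{\aleph_0}$ infinite subsets of $\omega$ with pairwise finite intersections.

\begin{theorem}\label{thm:independent}
Let $H$ be a clone.
\begin{enumerate}
\item If $H\subseteq\ang{\liminf,0,1}$, then $X\mapsto\ang{H\cup\{f_S\mid S\in X\}}$ is an order-embedding on $\mathcal P(\mathcal A)$.
\item If $H\subseteq\down\ang{\liminf}$, then so is $X\mapsto\ang{H\cup\{g_S\mid S\in X\}}$.
\item For $Q\in\{\Op,\TT_1,\Mon,\Mon\TT_1\}$, the map $X\mapsto Q\cap\down\ang{g_S\mid S\in X}$ is an order-embedding of $\mathcal P(\mathcal A)$ into the countably closed clones over $Q\TT_{0,<\omega}$.
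\end{enumerate}
\end{theorem}

\begin{proof}
Each map is monotone, and the image of $X$ contains $f_S$ in (a), or $g_S$ in (b) and (c), for every $S\in X$.
Let $S\in\mathcal A\setminus X$.
By Lemma~\ref{lem:measure}(b),(c) and \eqref{eq:fatou}, the image of $X$ is contained in $\Fat(\chi_S)$ in (a), and in $\Pol(\chi_S)$ in (b) and (c).
By Lemma~\ref{lem:measure}(a) it omits $f_S$ and $g_S$.
So the maps are embeddings.

In (c), put $F:=\ang{g_S\mid S\in X}\subseteq\Dec\TT_{0,<\omega}$.
The clone $Q\cap\down F$ is contained in $Q\TT_{0,<\omega}$ and contains every member of $Q$ lying below a projection, so it is in the stated fiber.
Suppose $g$ agrees with a member of $\down F$ on a countable dense subset of $g^{-1}(1)$.
Then some $h\in F$ equals $1$ on this subset, and $g\le h$ because $h^{-1}(1)$ is closed.
So $\down F$ is countably closed, as is $Q$.
\end{proof}

\begin{corollary}\label{cor:large}
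Each fiber in Theorem~\ref{thm:count}(c) contains a copy of $\mathcal P(\mathbb R)$ and has size $2^{2^{\aleph_0}}$.
\end{corollary}

\begin{proof}
Over $\TT_{0,<\omega}$ and its variants, use Theorem~\ref{thm:independent}(c).
Over a node $G$ among $\Lambda$ and its variants, use Theorem~\ref{thm:independent}(a) with $H=\ang G$; the resulting clones lie over $G$ because $f_S\in\Lambda\TT_0\TT_1$.
The upper bound holds because there are only $2^{\aleph_0}$ Borel functions.
\end{proof}

\begin{remark}
Chen and Ziba \cite[\S4.2, \S4.4]{CZ} suggested that $\forall_2$ generates $\Dec\TT_{0,<\omega}\TT_1$.
The failure of this equality can also be extracted from the separations in \cite{KN1}.
Since $\forall_2\le\liminf$, Theorem~\ref{thm:independent}(b) shows that there are in fact $2^{2^{\aleph_0}}$ clones between the two.

Likewise $\theta_{m,t}\in\down\ang{\liminf}$ for $t\ge1$, and every $g_S$ lies in every $\LL_{0,m,t}$.
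So if $D\subseteq\Delta$ is downward-closed and contains all $(m,0)$, then the two sides of each equation in Corollary~\ref{cor:generators}(b) have $2^{2^{\aleph_0}}$ clones between them.
\end{remark}

\subsection{Failure of countable generation}\label{sec:generation}

For each $0<\xi<\omega_1$, fix a nondecreasing sequence of ordinals $\xi[j]<\xi$ with $\sup_j(\xi[j]+1)=\xi$.

\begin{definition}
Let $1\le\alpha<\omega_1$.
Form disjoint trees $W_\ell$, $\ell<\omega$, each with a root of \textbf{rank} $\alpha$, as follows.
A node $w$ of rank $\xi>0$ has children $w\cat j$ of rank $\xi[j]$, for $j<\omega$.
A node $w$ of rank $0$ in $W_\ell$ has $\ell+1$ children $w\cat j$, $j\le\ell$, called \textbf{tips}, which have no rank and no children.
In this subsection $I$ denotes the set of all tips.

Let $z\subseteq I$ and $c<\omega$.
A node of rank $0$ is \textbf{$c$-full} for $z$ if at most $c$ of its tips are outside $z$.
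A node of positive rank is $c$-full if all but finitely many of its children are.
Put $v_\alpha(z):=1$ iff there is $c$ such that all roots are $c$-full for $z$.
\end{definition}

By induction on rank, being $c$-full is a Borel and upward-closed condition on $z$, and a node that is $c$-full for $z$ and $c'$-full for $z'$ is $(c+c')$-full for $z\cap z'$.
No node of $W_c$ is $c$-full for $\emptyset$, and every ranked node is $0$-full for $I$.
So $v_\alpha\in\Lambda\TT_0\TT_1$.

\begin{definition}
Let $Y$ now be the Polish product space of all functions $y$ assigning to each ranked node $w$ the index $y(w)$ of one of its children.
The value $y(w)=h$ \textbf{cuts} the children $w\cat j$ for $j<h$ if $w$ has positive rank, and cuts the single tip $w\cat h$ if $w$ has rank $0$.
A \textbf{condition} is a restriction $p$ of some $y\in Y$ to a finite set, and $[p]\subseteq Y$ is the set of its extensions.

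Let $\vec p=(p_r)_{r<k}$ be a nonempty finite tuple of conditions.
A node is \textbf{touched} if it is in the domain of some $p_r$.
It is \textbf{dead} if it or one of its ancestors is cut by some $p_r$, and \textbf{live} otherwise.
The tuple is \textbf{safe} if all tips of touched nodes of rank $0$ are dead.
Define a gauge by
\[
\chi_\alpha(B)=1\iff\text{for some safe $\vec p$, the set $B$ is comeager in every $[p_r]$.}
\]
\end{definition}

\begin{lemma}\label{lem:v}
$v_\alpha$ belongs to neither $\Pol(\chi_\alpha)$ nor $\Fat(\chi_\alpha)$.
\end{lemma}

\begin{proof}
For a tip $i$, let $A_i$ be the set of $y\in Y$ that cut neither $i$ nor any of its ancestors.
Let $\vec p$ be safe.
If $i$ is dead, then some $[p_r]$ is disjoint from $A_i$.
If $i$ is live, then its parent is untouched, so $p_0$ has an extension cutting $i$.
In neither case is $A_i$ comeager in every $[p_r]$.
So $\chi_\alpha(A_i)=0$.

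Given $y$, induction on rank shows that each ranked node which is not cut by $y$, and has no ancestor cut by $y$, is $1$-full for $\{i\mid y\in A_i\}$.
So $v_\alpha(\vec A)=Y$.
Finally $\chi_\alpha(Y)=1$, as witnessed by the empty condition.
\end{proof}

For $k\ge2$ and $1\le\beta\le\alpha$, call a $k$-tuple of conditions \textbf{$\beta$-safe} if
\begin{enumerate}[label=(S\arabic*)]
\item in $W_\ell$ for $\ell<k$, all tips of touched nodes of rank $0$ are dead;
\item in $W_\ell$ for $\ell\ge k$, every live touched node has positive rank, and its live children have rank $\ge\beta$.
\end{enumerate}
Such a tuple is safe, and is $\gamma$-safe for all $1\le\gamma\le\beta$.
The next lemma says that one entry may be extended arbitrarily, at the price of lowering $\beta$.

\begin{lemma}\label{lem:step}
Let $\vec p$ be a $\beta$-safe $k$-tuple, let $1\le\gamma<\beta$, and let $p'\supseteq p_r$ be a condition.
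Then there is a $\gamma$-safe $k$-tuple $\vec q$ with $q_r=p'$ and $q_s\supseteq p_s$ for all $s$.
\end{lemma}

\begin{proof}
Replace $p_r$ by $p'$, and extend the other entries in two ways.

First let $\ell<k$, and let $w\in\dom p'$ be a node of $W_\ell$ of rank $0$ untouched by $\vec p$.
One of its tips is cut by $p'$.
Define the other $k-1\ge\ell$ entries at $w$ so as to cut the remaining $\ell$ tips.
Dead nodes stay dead, so doing this for all such $w$ secures (S1).

Next let $\ell\ge k$.
For each $x\in W_\ell\cap\dom p'$ that is live and untouched for $\vec p$, let $w(x)$ be the first node untouched by $\vec p$ on the path from the root to $x$.
For $\vec p$, this node is live, and is a root or a child of a live touched node.
So its rank is at least $\beta>\gamma$.
Fix $s\ne r$.
At each of the finitely many nodes $w(x)$, extend $p_s$ by a value so large that every child it leaves uncut has rank $\ge\gamma$, and neither belongs to $\dom p'$ nor has a descendant there.

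Every such $x$ with $x\ne w(x)$ is now dead.
So a node in these trees that is live and touched for $\vec q$ either was live and touched for $\vec p$, or is one of the $w(x)$.
Both kinds of node satisfy (S2) for $\gamma$.
\end{proof}

\begin{lemma}\label{lem:category}
Let $u:2^J\to2$ be Borel.
Let $\mathcal P\subseteq2^J$ be a Borel set such that every $P\in\mathcal P$ meets every intersection of finitely many members of $u^{-1}(1)$.
Then for all sufficiently large $\alpha<\omega_1$, the following holds: if $\chi_\alpha(u(\vec B))=1$ and $P\in\mathcal P$, then $\chi_\alpha(B_j)=1$ for some $j\in P$.
\end{lemma}

\begin{proof}
We may assume $u\ne0$.
Let $\phi:\omega^\omega\to u^{-1}(1)$ be a continuous surjection, and put $Z_\sigma:=\phi(U_\sigma)$.
Given $k\ge2$, split each $\tau\in\omega^{<\omega}$ into the $k$ subsequences $\tau_r:=(\tau(r),\tau(k+r),\dotsc)$ for $r<k$.
Define a (possibly empty) tree
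\[
\mathcal T_{k,P}:=\{\tau\mid\text{no $j\in P$ satisfies $Z_{\tau_r}\subseteq\pi_j^{-1}(1)$ for all $r<k$}\}.
\]
For $P\in\mathcal P$ this tree is well-founded.
Indeed, an infinite branch would split into $k$ points of $\omega^\omega$; their images under $\phi$ share some $j\in P$, and by continuity a finite initial segment of the branch already guarantees this.

Define $\rho_{k,P}(\tau):=1$ for $\tau\notin\mathcal T_{k,P}$, and $\rho_{k,P}(\tau):=\sup_i(\rho_{k,P}(\tau\cat i)+1)$ otherwise.
The map $P\mapsto\mathcal T_{k,P}$ is Borel, and an analytic set of well-founded trees has ranks bounded below $\omega_1$ \cite[31.2]{Kec}.
So all sufficiently large $\alpha<\omega_1$ satisfy $\alpha\ge\rho_{k,P}(\emptyset)$ for every $k$ and every $P\in\mathcal P$.
Fix such an $\alpha$.

Let $P\in\mathcal P$, and let $\vec p$ witness $\chi_\alpha(u(\vec B))=1$.
By repeating entries, assume that the length $k$ of $\vec p$ is at least $2$ and that all touched nodes lie in trees $W_\ell$ with $\ell<k$.
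Then $\vec p$ is $\alpha$-safe.
Put
\[
C_\sigma:=\{y\in Y\mid\{j\mid y\in B_j\}\in Z_\sigma\}.
\]
These sets are analytic, hence have the Baire property.
They satisfy $C_\emptyset=u(\vec B)$ and $C_\sigma=\bigcup_iC_{\sigma\cat i}$.

Starting from $\tau=\emptyset$, we extend $\tau$ and $\vec p$ while maintaining that
\[
\vec p\text{ is }\rho_{k,P}(\tau)\text{-safe, and }C_{\tau_r}\text{ is comeager in }[p_r]\text{ for all }r<k.
\]
Suppose $\tau\in\mathcal T_{k,P}$, and let $r<k$ be the length of $\tau$ modulo $k$.
By the Baire category theorem there are $i$ and $p'\supseteq p_r$ such that $C_{\tau_r\cat i}$ is comeager in $[p']$.
Apply Lemma~\ref{lem:step} with $\gamma=\rho_{k,P}(\tau\cat i)$, and pass to $\tau\cat i$ and the resulting tuple.

After finitely many steps $\tau\notin\mathcal T_{k,P}$.
Then some $j\in P$ satisfies $C_{\tau_r}\subseteq B_j$ for all $r$.
The current tuple is safe, so $\chi_\alpha(B_j)=1$.
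\end{proof}

\begin{theorem}\label{thm:generation}
If $F$ is a countable subset of $\TT_{0,<\omega}$ or of $\Lambda$, then $v_\alpha\notin\ang F$ for all sufficiently large $\alpha<\omega_1$.
Hence none of the eight Borel clones named in Theorem~\ref{thm:count}(c) is countably generated.
\end{theorem}

\begin{proof}
Let $u:2^J\to2$ belong to $F$.
If $F\subseteq\TT_{0,<\omega}$, then Lemma~\ref{lem:category} with $\mathcal P=\{J\}$ gives $u\in\Pol(\chi_\alpha)$ for all large $\alpha$.

Suppose $F\subseteq\Lambda$.
Constants belong to every $\Fat(\chi_\alpha)$, so assume that $u^{-1}(1)$ is a proper filter.
Then Lemma~\ref{lem:category} applies with $\mathcal P=\{P\mid u(J\setminus P)=0\}$.
If $u((\chi_\alpha(B_j))_j)=0$, then $P:=\{j\mid\chi_\alpha(B_j)=0\}$ belongs to $\mathcal P$, so for large $\alpha$ the lemma forces $\chi_\alpha(u(\vec B))=0$.
Thus $u\in\Fat(\chi_\alpha)$ for all large $\alpha$.

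As $F$ is countable, for all large $\alpha$ the clone $\ang F$ is contained in $\Pol(\chi_\alpha)$ or in $\Fat(\chi_\alpha)$.
By Lemma~\ref{lem:v} it omits $v_\alpha$.
But each of the eight clones contains $\Lambda\TT_0\TT_1$, and hence every $v_\alpha$.
\end{proof}

Together with Theorem~\ref{thm:independent}(c) and Corollary~\ref{cor:large}, this proves Theorem~\ref{thm:intro-large}.

\end{document}
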